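# Nonreduced del Pezzo surfaces

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

**0.1** The ground field $k$ is algebraically closed, of any characteristic. As in [Reid], a *del Pezzo surface* is a connected projective Gorenstein $k$-scheme $X$ of dimension 2 for which $\mathcal O_X(1)=\omega_X^{-1}$ is ample. It need not be reduced. We write $d=(\mathcal O_X(1))^2$ and $q=h^1(\mathcal O_X)$. We say that $X$ has *hypersurface singularities* if it is locally a divisor in a smooth 3-fold. It is *projectively Cohen–Macaulay* if $H^1(\mathcal O_X(n))=0$ for all $n$ and $H^2(\mathcal O_X(n))=0$ for $n\ge0$.

**0.2** Normal del Pezzo surfaces are described in [Hidaka–Watanabe]. The main theorem of [Reid] lists the reduced nonnormal ones that are *tame*, a condition equivalent to $q=0$ and automatic in characteristic 0. Reid deduces that these have the same embedding properties as smooth del Pezzo surfaces.

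For nonreduced $X$ in characteristic 0, he conjectures [Reid, 0.6] that if $X$ is *1-connected*, then it is projectively Cohen–Macaulay and a general section of $\mathcal O_X(1)$ is a non-zerodivisor. He defines 1-connectedness for surfaces with hypersurface singularities, and leaves the general definition as part of the problem.

The reduced case has since been revisited in [Abe–Furushima], and applied over imperfect fields and in mixed characteristic in [Fanelli–Schröer], [Bernasconi–Martin] and [Onuki]. Nonreduced surfaces that descend to regular surfaces over imperfect fields are studied in [Tanaka 1, 2]. We know of no earlier classification in the nonreduced case, and of no work settling the conjecture.

**0.3** Theorem 1.5 below removes the assumption that $X$ is reduced. For hypersurface singularities, we list all nonreduced 1-connected del Pezzo surfaces by equations. This proves the conjecture in the case where Reid gave a definition, and does so in every characteristic.

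His definition extends to arbitrary singularities as slope stability of $\mathcal O_X$. In that generality the conjecture is false. It fails for local complete intersections of embedding dimension 4. It also fails for double planes having hypersurface singularities outside two points, on which $\mathcal O_X(1)$ can have no sections at all.

The only obstruction is $q$: a 1-connected surface satisfies the conclusions of the conjecture if and only if $q=0$. When $q>0$ we prove that $\mathcal O_X(2q+1)$ is very ample, and this bound is sharp. We do not give a list for arbitrary singularities, since every Artinian Gorenstein algebra then occurs as a transverse section, even with $q=0$ (see 3.3).

**0.4** The main difficulty is that there may be no hyperplane section to restrict to. We use instead the extension method of Mumford and [Reider]. Bogomolov's inequality is replaced by an estimate of the kind used in [Drézet–Le Potier]: a stable sheaf with slope between those of $\omega_X$ and $\mathcal O_X$ has $\chi\le0$, with two possible exceptions. The convexity argument in §2 is an elementary form of the wall-crossing approach to Reider's theorem in [Arcara–Bertram]; see [Larsen–Tenie] for normal surfaces.

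The classification starts from Reid's use of the cone theorem to identify the components. A formula on each double line then determines how they fit together.

### Contents

§1. The list and the main theorem
§2. Stable sheaves and a vanishing theorem
§3. The anticanonical ring
§4. Hypersurface singularities and proof of Theorem 1.5, (I)
§5. The wild case
References

## §1. The list and the main theorem

**1.1 Notation.** For a coherent sheaf $\mathcal F$ on $X$, define integers $d(\mathcal F)$ and $e(\mathcal F)$ by
$$\chi(\mathcal F(n))=d(\mathcal F)\,\frac{n(n+1)}2+e(\mathcal F)\,n+\chi(\mathcal F).$$
Both are additive, and
$$e(\mathcal F)=\chi(\mathcal F)-\chi(\mathcal F(-1)),\qquad e(\mathcal F(n))=e(\mathcal F)+n\,d(\mathcal F).$$
If $\mathcal F$ has support of dimension $\le1$, then $e(\mathcal F)\ge0$, with equality only for finite support. By Serre duality, $e(\mathcal O_X)=0$.

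*Pure* will mean nonzero with all associated points of dimension 2. A pure subscheme $Z\subset X$ is Cohen–Macaulay outside a finite set. Hence $\chi(\omega_Z(n))-\chi(\mathcal O_Z(-n))$ is constant, and
$$e(\omega_Z(1))=-e(\mathcal O_Z).\tag{1}$$
Here $\omega_Z(1)=\mathcal Hom(\mathcal O_Z,\mathcal O_X)$ is the annihilator of the ideal $I_Z$.

**1.2 Definition.** $X$ is *1-connected* if $e(\mathcal O_Z)>0$ for every pure subscheme $Z\ne X$.

This is modelled on numerical connectedness of curves [CFHR] and on the minimally elliptic cycles of [Laufer].

Every reduced $X$ is 1-connected. Indeed, let $Z'$ be the union of the components not in $Z$. Then $\omega_Z(1)=I_{Z'}$ injects into $\mathcal O_Z$ with cokernel $\mathcal O_{Z\cap Z'}$. A connected Cohen–Macaulay scheme is connected in codimension 1, so (1) gives $2e(\mathcal O_Z)=e(\mathcal O_{Z\cap Z'})>0$.

**1.3 Comparison with Reid's definition.** Suppose $X$ has hypersurface singularities. Its pure subschemes are locally divisors in the same smooth 3-folds. So they are Gorenstein, and correspond to the cycles $0<Z\le X$.

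If $Z+Z'\le X$, local equations show that
$$\mathcal O_{Z'}(-Z):=I_Z\otimes\mathcal O_{Z'}=I_Z/I_{Z+Z'}$$
is invertible on $Z'$ and multiplicative in $Z$. When $Z$ and $Z'$ have no common component, it is the ideal of the Cartier divisor $Z\cap Z'$ on $Z'$. For $X=Z+Z'$ we have
$$\omega_Z(1)=\mathcal O_Z(-Z'),\qquad\text{so that}\qquad \deg\mathcal O_Z(-Z')=-2e(\mathcal O_Z).\tag{2}$$
Thus Definition 1.2 is exactly the condition $\deg \mathcal O_Z(-Z')<0$ of [Reid, 0.6].

**1.4 The surfaces.** Write $\Pi$ for a plane polarised by $\mathcal O(1)$. Write $S(a_1,a_2)$ for the smooth scroll $\mathbb P(\mathcal O(a_1)\oplus\mathcal O(a_2))$, where $1\le a_1\le a_2$, with fibre $f$ and minimal section $B$. Projective bundles parametrise quotients, and $H$ is the tautological class. We continue the lettering (A)–(D) of [Reid, 1.3].

| Case | Cycle | Degree | Surface |
|---|---|---|---|
| (E1) | $2\Pi$ | $2$ | $(y^2=0)\subset\mathbb P(1,1,1,2)$, with $\deg y=2$ |
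| (E2) | $3\Pi$ or $2\Pi+\Pi'$ | $3$ | $(x_0^3=0)$ or $(x_0^2x_1=0)\subset\mathbb P^3$ |
| (E3) | $2A$, with $A$ a quadric cone | $4$ | $(x_4^2=x_0x_2-x_1^2+x_3x_4=0)\subset\mathbb P^4$ |
| (E4) | $2A$, with $A$ the Veronese surface | $8$ | $(x_0^2=0)\subset\mathbb P^3$, polarised by $\mathcal O(2)$ |
| (F) | $2A+\sum n_j\Pi_j$, with $A=S(a_1,a_2)$ | $2(a_1+a_2)+\sum n_j$ | below |
| (G) | $2A+\Pi$, with $A=S(1,a+1)$, $a\ge1$ | $2a+5$ | below |

(F) Let $g$ be a nonzero binary form of degree $n\ge0$, with roots of multiplicities $n_j$. Put $c=a_1+a_2+n-2$ and
$$T=\mathbb P\bigl(\mathcal O(a_1)\oplus\mathcal O(a_2)\oplus\mathcal O(c)\bigr)\longrightarrow\mathbb P^1,$$
with fibre $F$. Let $z\in H^0(H-cF)$ be the coordinate given by the last summand. Then $X=(z^2g=0)$.

(G) Let $T=\mathbb P(\mathcal O(1)\oplus\mathcal O(a+1))\to\mathbb P^2$, and let $A$ be the inverse image of a line. Let $\Pi\in|H-(a+1)A|$ be the section given by the quotient $\mathcal O(1)$. Then $X=2A+\Pi$.

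In both constructions $K_T+X=-H$, and $H$ is ample on each component of $X$. So all the surfaces in the table are del Pezzo surfaces with hypersurface singularities.

They are also 1-connected. By (2), we need $Z\cdot(X-Z)\cdot H>0$ for $0<Z<X$, where $H$ denotes the polarisation. In (F) we have $A^2H=2-n$ and $AFH=1$. For $Z\sim iA+jF$, the number is therefore $2j$, $2$ or $2(n-j)$ according as $i=0$, $1$ or $2$. In the other cases it is always 2.

**1.5 Main theorem.** *Let $X$ be a del Pezzo surface, in any characteristic.*

(I) *$X$ is nonreduced, 1-connected and has hypersurface singularities if and only if it is one of the surfaces of 1.4. All of these have $q=0$.*

(II) *With no assumption on singularities, the following are equivalent:*

- (a) *$X$ is 1-connected and $q=0$;*
- (b) *$H^0(\mathcal O_X)=k$, $X$ is projectively Cohen–Macaulay, and a general section of $\mathcal O_X(1)$ is a non-zerodivisor.*

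*If these hold, the anticanonical model of $X$ is $X_6\subset\mathbb P(1,1,2,3)$, $X_4\subset\mathbb P(1,1,1,2)$ or $X_3\subset\mathbb P^3$ for $d=1,2,3$. For $d\ge4$ it is an arithmetically Gorenstein subscheme of $\mathbb P^d$ whose ideal is generated by quadrics.*

(III) *Suppose $X$ is 1-connected and $q\ge1$. Then $H^1(\mathcal O_X(m))=0$ for $m\ge2q-1$. Moreover $\mathcal O_X(m)$ is generated by its sections for $m\ge2q$, and very ample for $m\ge2q+1$.*

(IV) *There exist nonreduced 1-connected del Pezzo surfaces of the following two kinds:*

- *for each $s\ge2$, a surface of degree 2 having hypersurface singularities outside $s$ points, with $q=2s$ and $H^0(\mathcal O_X(1))=0$;*
- *for each $a\ge1$, a local complete intersection of degree 8 in a smooth 4-fold, with $q=2a(a+1)$.*

Parts (I) and (II) prove Reid's conjecture for hypersurface singularities. The first example in (IV) has the same multiplicity and, away from finitely many points, the same conormal sheaf as (E1). So no definition of 1-connectedness using only such data can admit (E1) and make the conjecture true in general.

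## §2. Stable sheaves and a vanishing theorem

**2.1** The *slope* of a pure sheaf is $\mu(\mathcal F)=e(\mathcal F)/d(\mathcal F)$. We call $\mathcal F$ *stable* if $\mu(\mathcal G)<\mu(\mathcal F)$ for every nonzero subsheaf with $d(\mathcal G)<d(\mathcal F)$. Saturating a subsheaf does not decrease $e$. So $X$ is 1-connected if and only if $\mathcal O_X$ is stable, and then $\mathcal O_X(n)$ is stable of slope $n$.

We use three standard facts. For the first two see [Huybrechts–Lehn, §1.6], which applies to any projective scheme.

(i) A pure sheaf has a filtration with stable quotients $\mathcal F_1,\dots,\mathcal F_t$ of nonincreasing slopes, where $\mathcal F_1$ is a subsheaf and $\mathcal F_t$ a quotient.

(ii) If $\mathcal F$ and $\mathcal G$ are stable and $\mu(\mathcal F)\ge\mu(\mathcal G)$, then a nonzero map $\mathcal F\to\mathcal G$ is injective with cokernel of finite length. In particular the slopes are equal.

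(iii) Since $X$ has depth 2 at closed points, $\operatorname{Ext}^1(\mathcal T,\mathcal O_X(n))=0$ for $\mathcal T$ of finite length. So an injection of $\mathcal O_X(n)$ into a pure sheaf with cokernel of finite length is an isomorphism.

Assume for the rest of §2 that $X$ is 1-connected. By (ii), $H^0(\mathcal O_X)$ is a domain, hence equal to $k$, and $H^0(\mathcal O_X(n))=0$ for $n<0$. By duality $H^2(\mathcal O_X(n))=0$ for $n\ge0$. Thus $\chi(\mathcal O_X)=1-q$.

**2.2 Lemma.** *Let $\mathcal F$ be stable with $-1\le\mu(\mathcal F)\le0$. Then $\chi(\mathcal F)\le0$, unless $q=0$ and $\mathcal F$ is $\mathcal O_X$ or $\mathcal O_X(-1)$.*

*Proof.* Suppose $\chi(\mathcal F)>0$. Then $H^0(\mathcal F)$ or $H^2(\mathcal F)$ is nonzero, so there is a nonzero map $\mathcal O_X\to\mathcal F$ or $\mathcal F\to\mathcal O_X(-1)$.

In the first case $\mathcal F\cong\mathcal O_X$ by (ii) and (iii), and $1-q>0$. In the second case $\mathcal F\subset\mathcal O_X(-1)$ has finite colength $l$, and $1-q-l>0$ forces $q=l=0$. Q.E.D.

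**2.3 Theorem.** *Let $m\ge1$, and let $W\subset X$ be a finite subscheme of length $l\ge0$. Assume that*
$$l\le m+1-2q,$$
*and, if $q=0$, also that $l<dm$. Then $H^1(I_W(m))=0$.*

*Proof.* Put $n=m+1$. If the group is nonzero, Serre duality gives a nonsplit extension
$$0\to\mathcal O_X(-n)\to\mathcal E\to I_W\to0.$$
The sheaf $\mathcal E$ is pure. Let $\mathcal F_1,\dots,\mathcal F_t$ be its stable factors, as in 2.1, (i).

**Step 1.** *Every factor has $-n<\mu(\mathcal F_i)<0$.*

Suppose $\mu(\mathcal F_1)\ge0$. By (ii), $\mathcal F_1$ is not contained in $\mathcal O_X(-n)$, and so maps isomorphically onto a subsheaf $J\subset I_W$ of finite colength. The extension therefore splits over $J$. But
$$\operatorname{Ext}^1(I_W,\mathcal O_X(-n))\to\operatorname{Ext}^1(J,\mathcal O_X(-n))$$
is injective by (iii), a contradiction.

Suppose $\mu(\mathcal F_t)\le-n$. Since $I_W$ is stable of slope 0, it has no nonzero map to $\mathcal F_t$. So the composite $\mathcal O_X(-n)\to\mathcal F_t$ is nonzero. It is an isomorphism by (ii) and (iii), and this splits the extension.

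**Step 2.** Define the additive function $\psi(\mathcal F)=2\chi(\mathcal F)+m\,e(\mathcal F)$, and put $c(i)=i(n-i)$. Then $c(0)=c(n)=0$, and $c(i)\ge m$ for $1\le i\le m$. Direct calculation gives
$$\psi(\mathcal O_X(-i))=2-2q-d\,c(i),\qquad \psi(\mathcal E)=4-4q-2l.\tag{3}$$
Call a factor *special* if $q=0$ and it is isomorphic to some $\mathcal O_X(-i)$. By Step 1 and (3), a special factor has $\psi\le2-dm$.

We claim that *a nonspecial factor $\mathcal F$ has $\psi(\mathcal F)\le-m$, and has $\psi(\mathcal F)\le-2m$ if $\mathcal F=\mathcal E$.*

Write $r=d(\mathcal F)$ and $e=e(\mathcal F)$. Choose $j$ with $0\le j\le m$ and $-j-1\le e/r\le-j$. The integers
$$\alpha=-e-jr,\qquad\beta=e+(j+1)r$$
are nonnegative, with sum $r$. Lemma 2.2 applied to $\mathcal F(j)$ gives $2\chi(\mathcal F)\le-rj(j+1)-2je$. Substituting $r=\alpha+\beta$ and $e=-(j+1)\alpha-j\beta$, we get
$$\psi(\mathcal F)\le-\alpha\,c(j+1)-\beta\,c(j).$$
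Hence $\psi(\mathcal F)\le-wm$, where
$$w=\begin{cases}\alpha=-e&\text{if } j=0,\\ \alpha+\beta=r&\text{if } 0<j<m,\\ \beta=e+nr&\text{if } j=m.\end{cases}$$
By Step 1, $w\ge1$. If $\mathcal F=\mathcal E$, then $r=2d$ and $e=-nd$, so $w\ge2$. This proves the claim.

**Step 3.** Since $d(\mathcal E)=2d$, at most two factors are special. We add up $\psi$ over the factors and compare with (3).

If none is special, then $4-4q-2l\le-2m$. This contradicts $l\le m+1-2q$.

If two are special, then $q=0$ and there are no other factors. So $4-2l\le4-2dm$, which contradicts $l<dm$.

If exactly one is special, then $q=0$ and there is at least one other factor. So $4-2l\le2-dm-m$, that is, $2l\ge(d+1)m+2$. But adding $l\le m+1$ to $l\le dm-1$ gives $2l\le(d+1)m$. Q.E.D.

**2.4 Proof of Theorem 1.5, (III).** Apply Theorem 2.3 with $l=0$, $1$ and $2$. Q.E.D.

## §3. The anticanonical ring

**3.1 Proof of Theorem 1.5, (II): (b) implies (a).** Certainly $q=0$. Let $C$ be the divisor of a non-zerodivisor $x_0\in H^0(\mathcal O_X(1))$. Then $\omega_C\cong\mathcal O_C$, and $H^0(\mathcal O_C)=k$ because $H^1(\mathcal O_X(-1))=0$.

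Let $Z\ne X$ be a pure subscheme. The section $x_0$ is a non-zerodivisor on $\mathcal O_Z$, so $J=I_Z/x_0I_Z(-1)$ is a nonzero proper ideal of $\mathcal O_C$. Thus $H^0(J)=0$, whereas $H^1(J)$ is dual to $\operatorname{Hom}(J,\mathcal O_C)\ne0$. Hence
$$e(\mathcal O_Z)=-e(I_Z)=-\chi(J)>0.$$

**3.2 Proof that (a) implies (b), and the equations.** Theorem 2.3 with $l=0$ gives $H^1(\mathcal O_X(m))=0$ for $m\ge1$. The same holds for $m=0$ by assumption, and for $m<0$ by duality. Together with 2.1, this shows that $X$ is projectively Cohen–Macaulay and $H^0(\mathcal O_X)=k$.

The ring $R=\bigoplus_n H^0(\mathcal O_X(n))$ is therefore Cohen–Macaulay of dimension 3. Its canonical module is $R(-1)$, so it is Gorenstein. Its Hilbert series is
$$\frac{1+(d-2)t+t^2}{(1-t)^3}.$$

Suppose $d\ge2$. Theorem 2.3 with $m=l=1$ shows that $\mathcal O_X(1)$ has no base points. So three general elements of $R_1$ form a regular sequence. The quotient is a graded Gorenstein algebra $k\oplus V\oplus k$ with $\dim V=d-2$, and multiplication is a perfect symmetric pairing $b$ on $V$. For $d=2$ and $3$ this gives the stated hypersurfaces. For $d\ge3$ it shows that $R$ is generated by $R_1$.

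For $d\ge4$ we must show that $V\cdot\ker(b\colon S^2V\to k)=S^3V$. A linear form on $S^3V$ vanishing on this subspace has the shape $uvw\mapsto b(u,v)\lambda(w)$. By symmetry and nondegeneracy of $b$, we get $\lambda(w)u=\lambda(u)w$ for all $u,w$. Since $\dim V\ge2$, this forces $\lambda=0$. So the relations of the quotient, and hence those of $R$, are generated by quadrics.

Suppose $d=1$. Then $X$ is irreducible and generically reduced, hence integral. Let $x_0,x_1$ be a basis of $R_1$. The curve $(x_0=0)$ is integral for the same reason, and $x_1$ does not vanish identically on it. By Theorem 2.3, $\mathcal O_X(2)$ has no base points. So $x_0,x_1,y$ is a regular sequence for general $y\in R_2$. The quotient has Hilbert series $1+t^3$, which gives the sextic in $\mathbb P(1,1,2,3)$. Q.E.D.

**3.3 Remark.** The surfaces in (II) can be arbitrarily complicated in codimension 0. Let $\Lambda$ be a local Gorenstein $k$-algebra of finite length $d\ge2$. Choose a linear form $\lambda$ on $\Lambda$ that vanishes at 1 but not on the socle. Put
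$$S=k\oplus(\ker\lambda)t\oplus\Lambda t^2\oplus\Lambda t^3\oplus\cdots\subset\Lambda[t]$$
(compare [Casnati–Ekedahl]). The form $\lambda(uv)$ is nondegenerate on $(\ker\lambda)/k$, so $S/tS$ is Gorenstein with socle in degree 2. Hence $\operatorname{Proj}S[x,y]$ is a del Pezzo surface satisfying (b). It contains $\mathbb A^2\times\operatorname{Spec}\Lambda$ as an open set.

**3.4 Corollary.** *Let $Y$ be an integral projective Gorenstein surface over any field $k_0$, with $H^0(\mathcal O_Y)=k_0$ and $\omega_Y^{-1}$ ample. Then $Y\otimes\bar k_0$ is a 1-connected del Pezzo surface, so Theorem 1.5, (II) and (III) apply to it. In particular, if $H^1(\mathcal O_Y)=0$, then $|-K_Y|$ is free for $K_Y^2\ge2$ and very ample for $K_Y^2\ge3$.*

*Proof.* If $Y\otimes\bar k_0$ is not 1-connected, then for some finite extension $k_1/k_0$ there is a nonzero ideal $I\subset\mathcal O_Y\otimes k_1$ with pure quotient and $e(I)\ge0$. View $I$ as an $\mathcal O_Y$-submodule of rank $r$ of a trivial bundle.

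A suitable coordinate projection embeds $I$ in $\mathcal O_Y^{\oplus r}$. The cokernel is torsion with $e\le0$, so has finite length. But $I$ has depth 2 at closed points, so the cokernel is zero. Thus $H^0(I)$ is a nonzero ideal of the field $k_1$, and $I$ is the unit ideal, a contradiction. Q.E.D.

For geometrically canonical $Y$, see [Bernasconi–Tanaka]. For regular $Y$, the system $|-12K_Y|$ is very ample whatever the value of $q$ [Tanaka 1]. The corollary needs neither regularity nor geometric reducedness.

## §4. Hypersurface singularities and proof of Theorem 1.5, (I)

**4.0** In this section $X$ is nonreduced, 1-connected and has hypersurface singularities. A *component* means an irreducible component with its reduced structure. Since $X$ is nonreduced, Definition 1.2 applies to every reduced union of components.

**4.1 Lemma.** *Each component $A$ is a plane, a Veronese surface, a quadric cone or a smooth rational scroll. In particular $e(\mathcal O_A)=\chi(\mathcal O_A)=1$.*

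*Proof.* We adapt [Reid, 1.2]. Let $\tilde A$ be the normalisation of $A$, let $S$ be its minimal resolution, and let $L$ be the pullback of $\mathcal O_X(1)$ to $S$. By Riemann–Roch,
$$1\le e(\mathcal O_A)\le e(\mathcal O_{\tilde A})=-\tfrac12(K_S+L)L.$$
So $K_S+L$ is not nef. By the cone theorem [Mori], it is negative on a $K_S$-negative extremal ray. This ray is not spanned by a $(-1)$-curve, because $L$ has positive degree on every such curve.

Hence either $S=\mathbb P^2$ with $L$ of degree 1 or 2, or $S$ is a $\mathbb P^1$-bundle with $Lf=1$. In the second case $-\frac12(K_S+L)L=1-g$, where $g$ is the genus of the base, so $g=0$.

In all cases the displayed inequalities are equalities, so $A$ is normal in codimension 1. Being Gorenstein, it is normal. Finally, the cone over a rational normal curve of degree $\ge3$ is not Gorenstein. Q.E.D.

**4.2 Lemma.** *Two components that meet do so in a line, which is a Cartier divisor on both. The dual graph of $X$ is a tree. The lines cut on a component by the other components are pairwise disjoint.*

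*Proof.* By 1.3, $A\cap A'$ is Cartier on both, and $e(\mathcal O_{A+A'})=2-\deg(A\cap A')$. So $A\cap A'$ is empty or a line.

By induction, a reduced union $Z$ of $r$ components, of which $t$ pairs meet, has $e(\mathcal O_Z)=r-t$. So the graph has no cycle. If the lines $A\cap A'$ and $A\cap A''$ met, then $A,A',A''$ would form a triangle. Q.E.D.

**4.3 Lemma.** *Let $A$ and $A'$ be components of multiplicities $m$ and $m'$, meeting in a line $\ell$. Let $s$ and $s'$ be the self-intersections of $\ell$ on $A$ and $A'$. Then*
$$(m-1)s'+(m'-1)s=1.\tag{4}$$

*Proof.* Restrict $\omega_A(1)=\mathcal O_A(-(X-A))$ to $\ell$. By adjunction the left side has degree $-1-s$. No third component meets $\ell$, and $\mathcal O_A(-A')$ has degree $-s$ on it. If $m\ge2$, then
$$\mathcal O_A(-A)|_\ell=I_A\otimes\mathcal O_\ell=\mathcal O_{A'}(-A)|_\ell$$
has degree $-s'$. Hence $1+s=(m-1)s'+m's$. Q.E.D.

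**4.4 Proposition.** *The cycle of $X$ is one of those in the table of 1.4. In case (F) the planes meet $A$ in distinct fibres, and in case (G) the plane meets $A$ in $B$.*

*Proof.* Suppose first that $X=mA$. Then $\omega_A(1)=\mathcal O_A(-A)^{\otimes(m-1)}$. On a plane, $\omega_A(1)=\mathcal O(-2)$. On the Veronese surface and the quadric cone it generates the Picard group. On a scroll it has degree $-1$ on the fibres. So $m=2$, or $m=3$ and $A$ is a plane.

Now let $X$ be reducible. The Veronese surface and the quadric cone contain no Cartier lines, so all components are planes or smooth scrolls. A line in a plane has self-intersection 1. A line on a scroll is either a fibre (of either ruling, on the quadric), or the curve $B\subset S(1,a+1)$ with $B^2=-a<0$.

By (4), of any two components that meet, at least one is a plane. By Lemma 4.2, a plane meets only one other component. If two planes meet, they are therefore the only components, and (4) gives $X=2\Pi+\Pi'$. Otherwise
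$$X=mA+\sum n_j\Pi_j,$$
with $A$ a scroll and the $\Pi_j$ disjoint planes. The lines $A\cap\Pi_j$ are disjoint, which leaves two cases.

If they are all fibres of one ruling, then (4) gives $m=2$. This is case (F).

Otherwise there is a single plane, of multiplicity $n$, meeting $A=S(1,a+1)$ in $B$, with $a\ge1$. Then (4) gives
$$m-1=1+a(n-1)>n-1.$$
Restricting (2) to a fibre of $A$ gives $-1=(m-1)\deg\bigl(\mathcal O_A(-A)|_f\bigr)-n$, so $m-1$ divides $n-1$. Hence $n=1$ and $m=2$. This is case (G). Q.E.D.

**4.5 Proof that $q=0$.** The scheme $X_{\rm red}$ is obtained from one component by attaching planes along lines, so $\chi(\mathcal O_{X_{\rm red}})=1$. It suffices to show that the nilradical $\mathcal N$ has $\chi(\mathcal N)=0$.

If $X=X_{\rm red}+A$, then $\mathcal N=\omega_A(1)$, and $\chi(\mathcal N)=\chi(\mathcal O_A(-1))=0$. If $X=3\Pi$, then $\mathcal N$ is an extension of $\mathcal O_\Pi(-1)$ by $\mathcal O_\Pi(-2)$.

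This leaves case (F). Pass from $X_{\rm red}$ to $X$ by adding first $A$, and then the remaining planes one at a time. Each step is a thickening by an ideal of square zero. By (2), the first ideal $\mathcal O_A(-X_{\rm red})$ has degree $-1$ on the fibres of $A$. When $n_j\ge2$, the sheaf $\mathcal O_{\Pi_j}(-\Pi_j)$ is trivial, since its degree on $A\cap\Pi_j$ is $-f^2=0$. So the successive ideals are
$$\text{a line bundle on $A$ of degree $-1$ on the fibres, then sheaves }\mathcal O_{\Pi_j}(-2).\tag{5}$$
None of these has any cohomology.

Thus $q=0$, and Theorem 1.5, (II) applies to $X$. It remains to identify the scheme structures.

**4.6 Cases (E1)–(E4).** Double structures on a smooth variety $A$ with conormal bundle $L$ are classified by $H^1(\Theta_A\otimes L)$, where $\Theta_A$ is the tangent sheaf [Bayer–Eisenbud, §1]. For $L=\omega_A(1)$ this group is $H^1(\Omega^1_A(1))$. It vanishes for the plane and the Veronese surface. So the double structure is unique, and is (E1) or (E4).

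In degree 3, $X$ is a cubic surface by (II), which gives (E2).

If $A$ is a quadric cone, then $X$ is an intersection of two quadrics in $\mathbb P^4$ by (II). Since $I_A=\omega_A(1)=\mathcal O_A(-1)$, the ideal $I_A$ is generated by a linear form $x_4$ with $x_4^2=0$. The second equation can be written
$$x_0x_2-x_1^2+x_4\,\lambda(x_0,\dots,x_3),$$
with $\lambda$ linear. The tangent space to $X$ at the vertex of $A$ has dimension $\le3$, so $\lambda$ involves $x_3$. Taking $\lambda$ as the coordinate $x_3$ gives (E3).

**4.7 Case (F).** The ruling of $A$ extends to a morphism $X_{\rm red}\to\mathbb P^1$ contracting the planes. The sheaves (5) have no cohomology, even after twisting by the pullback of $\mathcal O_{\mathbb P^1}(1)$. So this line bundle and its two sections lift through each thickening. They define a morphism $\rho\colon X\to\mathbb P^1$.

Put $\mathcal V=\rho_*\mathcal O_X(1)$. Its rank is $2+1=3$, the two terms coming from $\mathcal O_A(1)$ and from the first sheaf in (5). A torsion section of $\mathcal V$ vanishes on the pure subscheme $2A$, so lies in $I_{2A}(1)$. That sheaf is filtered by copies of the $\mathcal O_{\Pi_j}(-1)$, which have no sections. Hence $\mathcal V$ is locally free.

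By (II), $\mathcal O_X(1)$ is very ample. So $X$ embeds as a divisor in $T=\mathbb P(\mathcal V)$, with the $\Pi_j$ as fibres. The scroll $A$ meets every fibre in a line, so $A\in|H-cF|$ for some $c$, and there is an exact sequence
$$0\to\mathcal O(c)\to\mathcal V\to\mathcal O(a_1)\oplus\mathcal O(a_2)\to0.$$
With $n=\sum n_j$, we have
$$K_T+X+H=(a_1+a_2+n-2-c)F.$$
This class is trivial on $A$, so $c=a_1+a_2+n-2$. Then $c-a_i\ge-1$ for $i=1,2$, and the sequence splits. Thus $X$ is the surface (F).

**4.8 Case (G).** Let $T$ be the 3-fold of 1.4, (G), and write $A_T$ and $\Pi_T$ for its two divisors. Both $X_{\rm red}$ and $A_T+\Pi_T$ are obtained by glueing a plane to $S(1,a+1)$ along $B$. So there is an embedding $X_{\rm red}\to T$ with image $A_T+\Pi_T$.

The nilradical is $\mathcal N=\omega_A(1)=\mathcal O_A(-B-f)$, and has square zero. Since $T$ is smooth, the obstruction to extending the embedding to a morphism $\varphi\colon X\to T$ lies in $H^1(\Theta_T|_A\otimes\mathcal N)$. The bundle $\Theta_T|_A$ is filtered by $\mathcal O(2B+af)$, $\mathcal O(2f)$ and $\mathcal O(f)$. After tensoring with $\mathcal N$ these become
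$$\mathcal O(B+(a-1)f),\qquad\mathcal O(-B+f),\qquad\mathcal O(-B).$$
All three have $H^1=0$, so $\varphi$ exists.

Pullback by $\varphi$ sends the ideal of $A_T+\Pi_T$ to $\mathcal N$. This gives a map
$$\mathcal O_T(-A_T-\Pi_T)|_A=\mathcal O_A(-B-f)\longrightarrow\mathcal N,$$
which is either zero or an isomorphism.

Let $x$ be the equation of $A_T$. Since $\varphi$ maps $\Pi$ isomorphically to $\Pi_T$, the section $\varphi^*x$ is nonzero on the double line $2A\cap\Pi$. It is therefore nonzero on $2A$, and by purity it is nonzero at the generic point of $2A$. At that point $x$ is an equation of $A_T+\Pi_T$, so the displayed map is an isomorphism.

Hence $\varphi$ is a closed embedding, with image $2A_T+\Pi_T$. Together with 1.4, this proves Theorem 1.5, (I). Q.E.D.

## §5. The wild case

**5.1 Double planes.** The wild surfaces of Mori and Goto described in [Reid, 4.4] are glued using a derivation with poles, and exist only in characteristic $p$. In two variables there are divergence-free derivations with poles in every characteristic. We use one of these to construct the first example of Theorem 1.5, (IV).

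Take distinct points $P_1,\dots,P_s\in\mathbb P^2$. Choose linear forms $z_i$ with $z_i(P_i)\ne0$, such that $z_1$ and $z_2$ are not proportional. Let $j\colon U\to\mathbb P^2$ be the inclusion of the complement of the points, and put $L=\mathcal O_{\mathbb P^2}(-2)$.

On the chart $z_i\ne0$, take affine coordinates $x,y$ centred at $P_i$, and the basis $\varepsilon=z_i^{-2}$ of $L$. The derivation
$$D=\frac1{xy^2}\frac{\partial}{\partial x}-\frac1{x^2y}\frac{\partial}{\partial y}$$
has divergence zero. The Čech cocycle $\varepsilon D$ defines a class in $H^2_{P_i}(\Theta\otimes L)$.

Since $H^2(\mathbb P^2,\Theta\otimes L)=0$, these $s$ local classes come from a class in $H^1(U,\Theta\otimes L)$. Let $X_U$ be the corresponding double structure on $U$. On a punctured affine neighbourhood of $P_i$, it is obtained from the trivial double structures on $x\ne0$ and $y\ne0$ by the glueing
$$g+\varepsilon h\longmapsto g+\varepsilon(h+Dg).\tag{6}$$
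Define $X$ to be the space $\mathbb P^2$ with the sheaf of rings $\mathcal O_X=j_*\mathcal O_{X_U}$.

*$X$ is a proper scheme.* There is an exact sequence
$$0\to L\to\mathcal O_X\to\mathcal O_{\mathbb P^2}\to R^1j_*L.$$
At $P_i$, the last term has as basis the monomials in $x,y$ with both exponents negative. The last map takes $g$ to the class of $Dg$. The two contributions to $x^{-1}y^{-1}$ cancel, so this class is
$$\frac{\partial g}{\partial x}(P_i)\,x^{-1}y^{-2}-\frac{\partial g}{\partial y}(P_i)\,x^{-2}y^{-1}.$$
The kernel is therefore $\mathcal O_A$, where $A$ is the variety obtained from $\mathbb P^2$ by replacing the local ring at each $P_i$ by $k+\mathfrak m_{P_i}^2$. So $\mathcal O_X$ is an extension of $\mathcal O_A$ by the coherent ideal $L$ of square zero. Hence $X$ is a proper $k$-scheme with $X_{\rm red}=A$.

*$X$ is a del Pezzo surface.* By construction $X$ has depth 2 at each $P_i$, so it is Cohen–Macaulay and $\omega_X=j_*\omega_{X_U}$. On a punctured neighbourhood of $P_i$, the glueing (6) makes $X$ smooth over the Gorenstein ring $k[\varepsilon]/(\varepsilon^2)$. It multiplies $dx\wedge dy$ by $1+\varepsilon\operatorname{div}D=1$. So $dx\wedge dy$ gives a basis $\sigma_i$ of $\omega_X$ on the punctured neighbourhood, and hence also at $P_i$.

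Thus $X$ is Gorenstein. The pullback of $\omega_X$ to $\mathbb P^2$ is $\omega_{\mathbb P^2}\otimes L^{-1}=\mathcal O(-1)$, as can be checked on $U$. So $\omega_X^{-1}$ is ample, of degree 2.

*Its invariants.* The only pure subscheme other than $X$ is $A$, and $e(\mathcal O_A)=1$. So $X$ is 1-connected. Also
$$\chi(\mathcal O_X)=\chi(L)+\chi(\mathcal O_A)=1-2s,$$
so $q=2s$.

Since $H^0(L(1))=0$, a section of $\mathcal O_X(1)$ is determined by the linear form $u$ that it induces on $\mathbb P^2$. The basis $\sigma_i^{-1}$ induces a constant multiple of $z_i$. So $u/z_i$ lies in $k+\mathfrak m_{P_i}^2$, which means that $u$ is proportional to $z_i$. Taking $i=1,2$ gives $u=0$. Hence $H^0(\mathcal O_X(1))=0$.

**5.2 Local complete intersections.** On $Q=\mathbb P^1\times\mathbb P^1$, put $L_1=\mathcal O(a,-1-a)$ and $L_2=\mathcal O(-1-a,a)$. Let
$$X=\operatorname{Spec}_Q\bigl((\mathcal O\oplus L_1)\otimes(\mathcal O\oplus L_2)\bigr),$$
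where each $L_i$ has square zero. Then $X$ is given locally by $u^2=v^2=0$ in the total space of $L_1^{-1}\oplus L_2^{-1}$. Its dualising sheaf is the pullback of
$$\omega_Q\otimes(L_1L_2)^{-1}=\mathcal O(-1,-1).$$
So $X$ is a del Pezzo surface of degree 8, and $q=h^1(L_1)+h^1(L_2)=2a(a+1)$.

We have $e(L_1)=e(L_2)=0$ and $e(L_1L_2)=-1$. The ideal $I$ of a pure subscheme other than $X$ lies in the nilradical $L_1\oplus L_2\oplus L_1L_2$. It meets the socle $L_1L_2$ in a nonzero subsheaf, which has $e\le-1$. Its image in $L_1\oplus L_2$ has $e\le0$. So $e(I)<0$, and $X$ is 1-connected.

This completes the proof of Theorem 1.5. Q.E.D.

**5.3 Sharpness of (III).** Let $\operatorname{char}k=2$ and $q\ge1$. The construction of [Reid, 4.4 and 4.11], with $h=x^{-2q}$, gives an integral del Pezzo surface $X$ of degree 1 with normalisation $\pi\colon\mathbb P^2\to X$. Its conductor curve $\Gamma$ has ideal $\pi_*\mathcal O(-2)$. The curve $\Gamma$ is rational of degree 1, with a single cusp $k[x^2,x^{2q+1}]$. In particular $H^1(\mathcal O_X(m))=H^1(\mathcal O_\Gamma(m))$ for $m\ge0$, and $h^1(\mathcal O_X)=q$.

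The function $x^2$ defines a double cover $\tau\colon\Gamma\to\mathbb P^1$, with $\tau_*\mathcal O_\Gamma=\mathcal O\oplus\mathcal O(-q-1)$. The Frobenius map of $\Gamma$ factors through $\tau$, so $\mathcal O_\Gamma(2)=\tau^*\mathcal O(1)$.

It follows that $H^1(\mathcal O_X(2q-2))\ne0$. Also, every section of $\mathcal O_\Gamma(2q)$ comes from $\mathbb P^1$, so $\mathcal O_X(2q)$ is not very ample. Thus the bounds $2q-1$ and $2q+1$ in (III) cannot be lowered for any $q\ge1$.
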